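# Context-Bounded Verification of Higher-Order Thread Pools

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a thread pool, a fixed number of workers execute tasks that share memory and may spawn further tasks. Baumann, Majumdar, Thinniyam, and Zetzsche proved that context-bounded safety verification of thread pools is EXPSPACE-complete when tasks are first-order recursive Boolean programs and both the pool size and the context bound are in binary. We determine the complexity at every order of recursion. For tasks of order $r\ge2$ the problem is $r$-EXPTIME-complete, which is already the complexity of verifying one such task alone. We also obtain tight bounds, at every order except 3, for programs with explicit states and for programs whose spawns take parameters. In particular, safety of order-2 asynchronous programs is EXPSPACE-complete.

The proofs do not compute downward closures. We show that the number of tasks needed to reach an error has a bound that is independent of the code of the tasks. This reduces verification to a counting problem about a single task, which we solve with intersection types.

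## 1 Introduction

A *thread pool* separates the work a program creates from the threads that perform it. Pending tasks wait in a buffer. Each of $N$ workers takes a task, runs it to completion, and returns for another. Tasks communicate through global variables and can add tasks to the buffer. A task often passes callbacks and continuations between functions, so its control flow is that of a higher-order program.

We study safety of such programs, phrased as reachability of a global state. Two workers running recursive tasks already make this undecidable, so one allows each task at most $K$ context switches [QR05, ABQ09]. Baumann et al. [BMTZ22] showed that the resulting problem is EXPSPACE-complete for first-order Boolean programs, with $N$ and $K$ in binary. Our main result extends their theorem to all orders: **at every order $r\ge2$, the problem is $r$-EXPTIME-complete.** The lower bound needs only one task. Thus, from order 2 on, the unbounded buffer and the exponentially many workers and context switches leave the complexity class unchanged.

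The algorithm of [BMTZ22] replaces each task by a finite automaton for its downward closure. This route becomes expensive at higher orders. At order 2 these automata can be triply exponential even without Boolean variables [MMZ26]. With Boolean variables, the route then leads to control states of triply exponentially many bits. At order 3 and above, we know of no upper bound on the size of these automata.

Our first technical result makes such automata unnecessary. When a task starts, we guess its whole interaction with the other tasks, including how many tasks it will spawn in each context. We then show that an error, if reachable, is reachable using at most doubly exponentially many tasks. The bound holds for *arbitrary* task languages. Consequently, we only need to ask *threshold queries*: can this task spawn at least so many tasks of each kind in each of its contexts? For first-order tasks these queries are in NP, which gives a short new proof of the theorem of [BMTZ22].

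Our second technical result answers threshold queries for higher-order tasks. Counting up to the threshold in an automaton would cost one exponential too many. We count in a type system instead, where the threshold only affects multiplicities. A structural bound on these types also handles thresholds that are doubly exponential in the size of the grammar. This is what the versions with explicit states and with parameters require.

### Related Work

Context bounding is due to Qadeer and Rehof [QR05]. Atig et al. [ABQ09] extended it to dynamically created threads, and we follow them in describing a thread by the global states at its context switches. One worker without context switches gives *asynchronous programs*, for which safety is EXPSPACE-complete at order 1 [GM12].

Safety is decidable for higher-order asynchronous programs [MTZ22]. Context-bounded safety is decidable for every class of tasks with decidable emptiness and mild closure properties [BGMTZ23]. We are not aware of published complexity bounds for either problem at order 3 or above. Downward closures are computable at all orders [CPSW16], and Mandel, Mascle, and Zetzsche [MMZ26] determined their size at order 2. Aiswarya et al. [ABSSZ25] use downward closures to treat multiple context-free tasks without a pool.

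Our bound on runs adapts Rackoff's induction [Rac78]. That his bound ignores the size of increments is visible in his proof. The new point is that spawns promised for later contexts need no induction levels of their own. Kochems and Ong [KO14] use a nested Rackoff argument for a different model of recursive asynchronous programs, where the bound is non-elementary.

Intersection types for higher-order model checking go back to Kobayashi [Kob09]. Distinguishing productive from unproductive arguments is an idea of Parys [Par16], developed for unboundedness problems in [Par17, BPW22]. Our counting of branching nodes order by order is related to the flags and markers of [Par17]. Those systems estimate sizes, whereas we need exact thresholds. Linear and non-linear arguments are also combined in [CGM18]. The saving of one order for word grammars appears in [AK16], and linear approximations of terms come from [Kfo00, ER08].

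## 2 A Model of Higher-Order Thread Pools

### 2.1 Programs

**Towards syntax: grammars.** *Sorts* are given by $\alpha::=o\mid\alpha\to\alpha$. Their *order* is defined by $\mathrm{ord}(o)=0$ and $\mathrm{ord}(\alpha\to\beta)=\max(\mathrm{ord}(\alpha)+1,\mathrm{ord}(\beta))$. We call $o$ the *ground* sort.

A *grammar* over an alphabet $A$ has finitely many sorted nonterminals, a ground start symbol $Z$, and finitely many rules $F\,x_1\cdots x_k\to t$ with both sides ground. The term $t$ is built by application from the $x_i$, nonterminals, letters $a\in A$ of sort $o\to o$, and a ground constant $\mathsf{end}$. The languages $L(t)$ of closed ground terms are the least sets such that

$$\varepsilon\in L(\mathsf{end}),\qquad a\,L(s)\subseteq L(a\,s),\qquad L(t[\vec s/\vec x])\subseteq L(F\,\vec s)\ \text{ for each rule }F\,\vec x\to t.$$

The grammar generates $L(Z)$. Its order is the largest order of a nonterminal, and its size counts both rules and sorts. Orders 0, 1, and 2 give the regular, context-free, and indexed languages. Grammars of order at most 1 and context-free grammars can be translated into each other in polynomial time. No safety restriction is imposed on grammars.

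**Syntax.** A *program* consists of:

- finite sets $X_{\mathrm{gl}}$ and $X_{\mathrm{loc}}$ of global and local Boolean variables, with an initial global valuation $g_0$;
- a finite set $\Gamma$ of task names, with an initial name $\gamma_0$;
- a finite alphabet $A$ of actions, and a language $L_\gamma\subseteq A^*$ for each $\gamma\in\Gamma$.

The program has *order $r$* if the $L_\gamma$ are given by grammars of order at most $r$. Each action is a *step*, a *spawn* of some name, a *resume*, a *swap*, or a *stop*. It carries a Boolean circuit that relates the global and local valuations before the action to those after it.

The *tag* of a pending task is its name together with its initial local valuation. By default this valuation is $\vec0$. In a program *with parameters*, the circuit of a spawn also specifies the possible initial valuations of the new task.

For example, consider the order-2 grammar

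$$Z\to\mathsf{resume}\,(H\,\mathsf{spawn}),\qquad H\,f\to H\,(T\,f),\qquad T\,f\,x\to f\,(f\,x),$$
$$H\,f\to f\,(\mathsf{swap}\,(\mathsf{resume}\,(f\,(\mathsf{stop}\ \mathsf{end})))).$$

This task builds a callback that spawns $2^i$ tasks, and invokes it once before and once after a context switch.

**Semantics.** A configuration consists of a global valuation, a *buffer*, which is a multiset of tags, and a *pool* of at most $N\ge1$ tasks. At most one task in the pool is *active*. Each task in the pool has a local valuation and a word of remaining actions. Initially the global valuation is $g_0$, the pool is empty, and the buffer holds one tag $(\gamma_0,\vec0)$. There are two kinds of transitions.

- *Pick.* Suppose no task is active and the pool has fewer than $N$ tasks. A tag $(\gamma,b)$ leaves the buffer, and an inactive task with valuation $b$ and any word of $L_\gamma$ enters the pool.
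- *Execute.* A task removes the first action from its word and updates the valuations according to its circuit. A resume requires that no task is active, and makes this task active. Every other action requires this task to be active. A spawn adds a tag to the buffer, a swap makes the task inactive, and a stop removes it from the pool.

A run is *$K$-context bounded* if no task resumes more than $K+1$ times.

**Modelling earlier systems.** The programs of [BMTZ22] are programs of order 1 without parameters. The sequences of transitions permitted by a task's stack form a context-free language, and the transducers used there translate into circuits in polynomial time. The asynchronous programs of [MTZ22] correspond to $N=1$ and $K=0$, with explicitly listed states.

### 2.2 Decision Problems and Main Results

The *thread-pooled context-bounded reachability problem* is the following.

**Given:** A program, a global valuation $g_f$, and numbers $N$ and $K$ in binary.

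**Question:** Does some $K$-context bounded run with pool size $N$ reach $g_f$?

The *Boolean version* is this problem for programs without parameters. Let $\exp_0(n)=n$ and $\exp_{j+1}(n)=2^{\exp_j(n)}$. The classes $j$-EXPTIME and $j$-EXPSPACE allow time and space $\exp_j(\mathrm{poly}(n))$, respectively.

**Theorem 1 (Thread Pools of Every Order).** *For programs of fixed order $r$, the Boolean version is EXPSPACE-complete if $r\le1$, and $r$-EXPTIME-complete if $r\ge2$.*

We also consider two other versions. The *version with parameters* admits programs with parameters. In the *explicit version*, the input lists all $2^{|X_{\mathrm{gl}}|+|X_{\mathrm{loc}}|}$ valuations and gives $K$ in unary, while $N$ stays in binary.

**Theorem 2 (Explicit States and Parameters).** *The complexity at order $r$ is as follows. An entry naming a single class means completeness for that class.*

| | $r\le2$ | $r=3$ | $r\ge4$ |
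|---|---|---|---|
| explicit | EXPSPACE | 2-EXPTIME-hard, in 2-EXPSPACE | $(r-1)$-EXPTIME |
| with parameters | 2-EXPSPACE | 3-EXPTIME-hard, in 3-EXPSPACE | $r$-EXPTIME |

The cases $r\le1$ of both theorems are in [BMTZ22], where the version with parameters is discussed in a remark. Our contribution is the upper bounds for $r\ge2$. All lower bounds hold for $N=1$ and $K=0$, so the explicit row also describes higher-order asynchronous programs.

### 2.3 Outline of the Rest

The **first step**, in Section 3, reduces reachability to threshold queries without any assumption on the task languages. The **second step**, in Section 4, answers these queries for grammars of each order. The **third step**, in Section 5, combines the two and supplies the lower bounds.

## 3 From Thread Pools to Threshold Queries

The *threshold problem* takes three inputs:

- a language $L$;
- a nondeterministic finite automaton in which each transition has a *weight* in $\mathbb N^D$ that is either zero or a unit vector;
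- a vector $v\in\mathbb N^D$, in binary.

It asks whether some word of $L$ has an accepting run of total weight at least $v$ in every coordinate.

Fix a program, $N$, $K$, and a target $g_f\ne g_0$. Let $G$ be the set of global valuations and $\Theta$ the set of tags. Put

$$d=|\Theta|,\qquad p=d\,(1+N(K+1)),\qquad C=|G|\,\bigl(2(|G|^2+1)^{K+1}\bigr)^N,\qquad \ell=(C+1)^{(p+1)^d}.$$

None of these numbers depends on the languages $L_\gamma$.

**Theorem 3 (Reduction to Thresholds).** *For arbitrary languages $L_\gamma$, reachability of $g_f$ is equivalent to reachability in a graph whose vertices have $O(p\log\ell)$ bits. Each edge can be checked with at most one threshold query to some $L_\gamma$. The query has dimension $d(K+1)$ and threshold entries at most $\ell$. Its automaton can be built in time polynomial in the program size, $2^{|X_{\mathrm{gl}}|+|X_{\mathrm{loc}}|}$, and $K$.*

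### 3.1 Behaviours of Tasks

A *solo execution* of a tag $(\gamma,b)$ executes a prefix of a word of $L_\gamma$, starting from the local valuation $b$. It consists of $k$ blocks, where $1\le k\le K+1$, and satisfies the following conditions.

- Each block begins with its only resume action and ends with its only swap or stop action. Only the last block may end with a stop.
- As an exception, the last block may contain no swap or stop, provided that it ends in $g_f$.
- Between blocks, the global valuation may change arbitrarily.

Suppose block $j$ leads from $h_j\in G$ to $h'_j\in G$ and spawns *at least* the multiset $v_j\in\mathbb N^\Theta$. Then the word

$$(h_1,v_1,h_1')\cdots(h_k,v_k,h_k'),$$

followed by a symbol $\bot$ unless the last action is a stop, is a *behaviour* of the tag. The set $B_\theta$ of behaviours of a tag $\theta$ is closed under decreasing entries of the $v_j$.

The *abstract system* has configurations $(g,x,w_1,\dots,w_N)$. Here $g\in G$, the vector $x\in\mathbb N^\Theta$ holds the *counters*, and each $w_i$ is a word of at most $K+1$ triples, possibly followed by $\bot$. It starts in $g_0$, with $x$ the initial buffer and all $w_i$ empty. It has two kinds of steps.

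- *Start.* If $w_i$ is empty and $x(\theta)\ge1$, decrement $x(\theta)$ and set $w_i$ to any member of $B_\theta$.
- *Advance.* If $w_i=(g,v,g')\,w'$ and the current valuation is $g$, move to $g'$, add $v$ to $x$, and set $w_i=w'$.

**Lemma 4.** *The program reaches $g_f$ in a $K$-context bounded run with pool size $N$ if and only if the abstract system reaches $g_f$.*

*Proof.* Cut a run of the program at its first visit to $g_f$, and delete the picks of tasks that never resume. The actions of each remaining task form a solo execution, and no block is interrupted. Replace each pick by a start step with the exact behaviour of that task, and each block by an advance step. A worker's word becomes empty precisely when its task stops, so this is an abstract run.

Conversely, cut an abstract run at its first visit to $g_f$. Choose a solo execution for each behaviour it uses, and execute the corresponding picks and blocks. The buffer always contains at least $x$. A block without a swap or stop ends in $g_f$, so it can only be executed last. ∎

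### 3.2 Short Runs

The *shape* of a configuration is what remains after erasing its numbers. There are at most $C$ shapes, and a configuration contains at most $p$ numbers.

**Lemma 5.** *If the abstract system reaches $g_f$, then it does so within $\ell$ steps.*

*Proof.* For $I\subseteq\Theta$, the *$I$-system* deletes the coordinates outside $I$ from all vectors, including those in behaviours. In it, start steps for tags outside $I$ need no counter test. Define

$$\ell_0=C,\qquad \ell_{i+1}=C(\ell_i+1)^p+\ell_i.$$

We show by induction on $|I|$ that *every* configuration of the $I$-system that can reach $g_f$ can do so within $\ell_{|I|}$ steps. For $I=\emptyset$ there are at most $C$ configurations, and the claim follows.

Let $|I|=i+1$ and $m=\ell_i$. Write $c\sim c'$ if the two configurations become equal when every number $z$ in them, including those in the words $w_j$, is replaced by $\min(z,m)$. There are at most $C(m+1)^p$ classes. Call a configuration *small* if all its counters are below $m$; its words may contain any numbers. We use three facts.

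(a) *If $c\sim c'$, then any sequence of at most $m$ steps from $c$ can be replayed from $c'$.* The shapes remain equal during the replay. A counter has the same value in both runs until it holds or receives a number on which $c$ and $c'$ differ. Such a number is at least $m$ in both configurations. From then on, the counter is at least $m$ minus the number of steps taken, so it blocks none of the first $m$ steps.

(b) *If $c\sim c'$ are small and $c\to e$, then $c'\to e'$ for some $e'\sim e$.* The counters of $c$ and $c'$ are equal, so the same step is enabled. Moreover, $\min(x+v,m)$ depends only on $x$ and $\min(v,m)$.

(c) *If $c$ can reach $g_f$ and is not small, then it can reach $g_f$ within $m$ steps.* Choose $\theta$ with $x(\theta)\ge m$. By induction, the projection of $c$ to the $(I\setminus\{\theta\})$-system reaches $g_f$ within $m$ steps. Lift the behaviours of this run back to the $I$-system in any way. The counter $\theta$ blocks none of the steps.

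Now take a run from $c$ to $g_f$. Let $e$ be its first configuration that has valuation $g_f$ or is not small. By (c) and (a), every configuration equivalent to $e$ reaches $g_f$ within $m$ steps.

Among the runs from $c$ to the class of $e$ in which all configurations before the last are small, take a shortest one. Its configurations are pairwise inequivalent, since otherwise (b) would let us remove the part between two equivalent ones. It therefore has fewer than $C(m+1)^p$ steps. This completes the induction.

Finally, $\ell_{i+1}+1\le(C+1)(\ell_i+1)^p\le(\ell_i+1)^{p+1}$, so $\ell_d<\ell$. ∎

*Proof of Theorem 3.* Take an abstract run of at most $\ell$ steps to $g_f$, and replace each number $z$ in its chosen behaviours by $\min(z,\ell)$. The results are still behaviours. By the argument for (a), the run remains valid. We may therefore restrict the abstract system to behaviour entries at most $\ell$ and counters at most $\ell^2+1$. This is the required graph.

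Only start steps need a query, namely whether a given word lies in $B_{(\gamma,b)}$. We build an automaton that reads actions and stores the two valuations, the number of the current block, and whether that block has ended. It checks the conditions on solo executions, the prescribed valuations $h_j,h_j'$, and the presence or absence of a final stop. After the last block, it accepts any remaining actions with weight zero. A spawn of tag $\theta$ in block $j$ has weight one in coordinate $(j,\theta)$, and all other transitions have weight zero. The given word is a behaviour exactly when $L_\gamma$ meets the threshold $(v_1,\dots,v_k)$. ∎

## 4 Threshold Queries for Higher-Order Grammars

Consider a threshold instance whose language is given by a grammar of fixed order $r$. Let $n$ bound the size of the grammar, the size of the automaton, and the dimension $D$. Let $V\ge1$ bound the sum of the entries of $v$, and let $q_0$ be the initial state.

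**Theorem 6 (Thresholds).**

1. *For $r\le1$, the threshold problem is in NP.*
2. *For $r\ge2$, it can be solved in time $\exp_{r-1}(\mathrm{poly}(n+\log V))$.*
3. *If $V\le\exp_2(n)$, it can be solved in space $\exp_{r-1}(\mathrm{poly}(n))$ for $r\in\{2,3\}$, and in time $\exp_{r-1}(\mathrm{poly}(n))$ for $r\ge4$.*

For part 1, the product of the grammar and the automaton gives a context-free grammar for the accepting runs on words of $L$. An existential Presburger formula for the Parikh image of a context-free grammar can be computed in polynomial time [VSS05]. We add the threshold inequalities and test satisfiability, which is in NP.

For the rest of the section, let $r\ge2$. We give a sound type system, show that a small set of types suffices for completeness, and count those types.

### 4.1 A Type System with Counted Arguments

A *type* of sort $o$ is a state of the automaton. A type of sort $\alpha\to\beta$ has the form $(S,M)\to\tau$. Here $\tau$ has sort $\beta$, $S$ is a finite set of types of sort $\alpha$, and $M$ is a finite multiset of types of sort $\alpha$. Intuitively, $M$ lists the uses of the argument that contribute to the threshold.

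Judgments have the form $\Xi;\Delta\vdash t:\tau\triangleright u$. Here $\Xi$ is a set of bindings $x:\sigma$, $\Delta$ is a multiset of such bindings, and $u\in\mathbb N^D$ is the *weight* of the judgment. The rules are as follows.

- **Var.** $\Xi;\emptyset\vdash x:\sigma\triangleright0$ if $(x:\sigma)\in\Xi$. Also $\Xi;[x:\sigma]\vdash x:\sigma\triangleright0$.
- **End.** $\Xi;\emptyset\vdash\mathsf{end}:q\triangleright0$ if $q$ is accepting.
- **Letter.** $\Xi;\emptyset\vdash a:(S,M)\to q\triangleright u$ if a transition $q\xrightarrow{a}q'$ has weight at least $u$, and $(S,M)$ is $(\{q'\},\emptyset)$ or $(\emptyset,[q'])$.
- **Call.** For a rule $F\,x_1\cdots x_k\to t$, let $\Xi'$ bind each $x_i$ to the members of $S_i$, and let $\Delta'$ bind it to the members of $M_i$. From $\Xi';\Delta'\vdash t:q\triangleright u$, infer
$$\Xi;\emptyset\vdash F:(S_1,M_1)\to\cdots\to(S_k,M_k)\to q\ \triangleright u.$$
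- **App.** From the premises
$$\Xi;\Delta_0\vdash s:(S,[\sigma_1,\dots,\sigma_m])\to\tau\ \triangleright u_0,$$
$$\Xi;\emptyset\vdash t:\sigma\triangleright0\quad(\sigma\in S),\qquad \Xi;\Delta_i\vdash t:\sigma_i\triangleright u_i\quad(1\le i\le m),$$
infer $\Xi;\sum_{i=0}^m\Delta_i\vdash s\,t:\tau\triangleright\sum_{i=0}^m u_i$.

The *goal* is the judgment $\emptyset;\emptyset\vdash Z:q_0\triangleright v$.

**Lemma 7 (Soundness).** *If the goal is derivable, then the threshold instance is positive.*

*Proof.* We define $t\models(\tau,u)$ for closed terms $t$ by induction on sorts. Let $t\models(q,u)$ mean that some word of $L(t)$ has an accepting run from $q$ of weight at least $u$. Let $t\models((S,[\sigma_1,\dots,\sigma_m])\to\tau,\,u)$ mean that

$$t\,s\models\bigl(\tau,\ u+\textstyle\sum_i u_i\bigr)$$

whenever $s\models(\sigma,0)$ for all $\sigma\in S$ and $s\models(\sigma_i,u_i)$ for all $i$.

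Suppose $\Xi;[y_1:\sigma_1,\dots,y_m:\sigma_m]\vdash t:\tau\triangleright u$. Let $\xi$ substitute closed terms for variables, with $\xi(x)\models(\sigma,0)$ for all $(x:\sigma)\in\Xi$ and $\xi(y_i)\models(\sigma_i,u_i)$ for all $i$. We claim that $t\xi\models(\tau,u+\sum_iu_i)$, and argue by induction on the derivation.

The cases Var, End, and Letter follow from the definitions. For App, distribute the $u_i$ over the premises together with their bindings, and use the definition of $\models$ at the function type. For Call, take any arguments $\vec s$ that satisfy the pairs $(S_i,M_i)$. Apply the induction hypothesis with $\xi=[\vec s/\vec x]$, and use $L(t[\vec s/\vec x])\subseteq L(F\,\vec s)$.

Applied to the goal, the claim gives $Z\models(q_0,v)$. ∎

### 4.2 Admissible Types Suffice

The *order* of a type is the order of its sort. The *arguments* of $(S_1,M_1)\to\cdots\to(S_k,M_k)\to q$ are the members of all the $S_i$ and, with multiplicity, of all the $M_i$. The latter are its *counted* arguments.

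A type is *wide* if it has order 2 and at least three counted arguments, or if it has order 3 and at least two wide arguments. A type is *admissible* if all its arguments are admissible and it has

- at most one ground argument,
- at most $V$ counted arguments, and
- at most $2V$ wide arguments.

Removing arguments preserves admissibility. An application of the Call rule is *light* if its weight is zero and its type is not wide.

**Lemma 8 (Completeness).** *If the threshold instance is positive, then the goal has a derivation with the following properties.*

1. *All types are admissible, and all weights are at most $v$.*
2. *Any family of non-light Call nodes, none a descendant of another, has at most $3V$ members.*

To prove this, we represent each use of an argument by a separate copy.

**Linear terms.** We use the simply typed linear λ-calculus with tuples of arguments. Its terms are variables, constants, abstractions $\lambda(y_1,\dots,y_m).P$, and applications $P(P_1,\dots,P_m)$, where $m\ge0$. Every variable is used exactly once.

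A *linear type* of sort $o$ is a state. A linear type of sort $\alpha\to\beta$ is $(\kappa_1^{f_1},\dots,\kappa_m^{f_m})\to\kappa$, where the $\kappa_i$ have sort $\alpha$, the type $\kappa$ has sort $\beta$, and each $f_i\in\{0,1\}$. Position $i$ is *flagged* if $f_i=1$, and so is a variable bound at that position. Wide linear types are defined as above, with flagged arguments in place of counted ones.

The constants are $\mathsf{end}$, typed by an accepting state, and the transitions $q\xrightarrow{a}q'$, with types $((q')^{f})\to q$. Some occurrences of transitions are *marked*. A term is *hot* if it contains a marked constant or a flagged free variable. We require all terms to be *well flagged*: in every application, an argument is hot exactly when its position is flagged.

Each β-step shortens a term and preserves its type, its free variables, and all occurrences of constants. It also preserves well-flaggedness, because it substitutes hot terms precisely for flagged variables. The same properties are preserved by η-expansion. Every term thus has a well-flagged η-long normal form.

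**Lemma 9 (Disjoint Subterms).** *Let $P$ be a closed ground linear term with at most $V$ marks. In any family of pairwise disjoint closed subterms of $P$, at most one is ground, at most $V$ are hot, at most $V$ are wide of order 2, and at most $V$ are wide of order 3.*

*Proof.* A ground term whose free variables are all ground normalizes to a sequence of unary constants applied to $\mathsf{end}$ or to a variable. Hence:

$(*)$ Such a term either contains $\mathsf{end}$ once and has no free variable, or does not contain $\mathsf{end}$ and has exactly one free variable.

Every closed ground subterm of $P$ therefore contains the unique $\mathsf{end}$ of $P$. Every closed hot subterm contains a mark. This proves the first two bounds.

*Order 2.* We prove a stronger statement. Let $P_1,\dots,P_k$ be disjoint wide subterms of order 2 that may have free variables of order at most 1. We show that $k\le V$.

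Replace each $P_i$, with free variables $y_1,\dots,y_m$, by $c_i(y_1)\cdots(y_m)$. Here $c_i$ is a fresh constant of order 2 that stands for $\lambda(y_1)\cdots\lambda(y_m).P_i$. Mark $c_i$ if $P_i$ contains a mark. The new term is well flagged and has at most $V$ marks.

Take its η-long normal form and view it as a tree, in which the children of a constant are its arguments. Since all constants have order at most 2, all bound variables are ground. Each $c_i$ occurs once and has at least three hot arguments.

Consider the ground subterm headed by $c_i$. Expanding the fresh constants in it and applying $(*)$ shows that it has at most one free variable. So at least two of the hot arguments of $c_i$ contain a mark. In a tree with at most $V$ marked nodes, fewer than $V$ nodes have two child subtrees containing marks. Thus $k\le V$.

*Order 3.* Let $P_1,\dots,P_k$ be disjoint closed wide subterms of order 3. Replace each $P_i$ by a fresh constant $c_i$ of the same type, marked if $P_i$ is hot. Take the η-long normal form. Now all bound variables have order at most 1.

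Select two wide arguments of each $c_i$. These $2k$ subterms have order 2. If a selected subterm contains some $c_j$, then it is the smallest selected subterm containing some $c_j$: take a topmost one inside it. So at most $k$ selected subterms contain a fresh constant. The others, at least $k$ in number, are pairwise disjoint.

Substitute the $P_i$ back for the $c_i$. We obtain a closed ground term with at most $V$ marks and at least $k$ disjoint wide subterms of order 2, whose free variables have order at most 1. The stronger statement above gives $k\le V$. ∎

*Proof of Lemma 8.* We define inductively when a linear term *unfolds* a term of the grammar.

- A variable $x$ is unfolded by any linear variable designated as a copy of $x$.
- A letter is unfolded by a transition reading it, and $\mathsf{end}$ is unfolded by itself.
- $P(P_1,\dots,P_m)$ unfolds $s\,t$ if $P$ unfolds $s$ and every $P_i$ unfolds $t$.
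- $\lambda\vec y_1\cdots\lambda\vec y_k.P$ unfolds $F$ if $F\,x_1\cdots x_k\to t$ is a rule, $P$ unfolds $t$, and $\vec y_i$ lists the copies of $x_i$ in $P$. This linear term is closed.

The *collapse* of a linear type is defined recursively. It replaces each tuple by $(S,M)$, where $S$ is the set of collapses of the unflagged entries and $M$ is the multiset of collapses of the flagged entries. If the collapse of a linear type is wide, then so is the linear type itself.

*Constructing an unfolding.* Let $t$ be a closed ground term, and take an accepting run from a state $q$ on a word $w\in L(t)$. Suppose at most $V$ of its steps are marked. We claim that $t$ has an unfolding of type $q$ whose constants are the steps of this run, with their marks, and $\mathsf{end}$. We also claim that all types in this unfolding have admissible collapses. The proof is by induction on the derivation of $w\in L(t)$.

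The case $t=\mathsf{end}$ is immediate. If $t=a\,s$, apply the first transition of the run to the unfolding of $s$, and flag its argument position if that unfolding is hot.

Otherwise $t=F\,\vec s$, and by induction we have an unfolding $P$ of $t'[\vec s/\vec x]$ for some rule $F\,\vec x\to t'$. Induction on $t'$ decomposes it as

$$P=P'[\vec P_1/\vec y_1,\dots,\vec P_k/\vec y_k].$$

Here $P'$ unfolds $t'$, and each $\vec P_i$ is a tuple of closed unfoldings of $s_i$. Give each new variable the type of the subterm it replaces, and flag it if that subterm is hot. Then

$$(\lambda\vec y_1\cdots\lambda\vec y_k.P')\,\vec P_1\cdots\vec P_k$$

is a well-flagged unfolding of $F\,\vec s$ with the same constants as $P$.

The only new types are the type of this abstraction and its suffixes. Their arguments are types of pairwise disjoint closed subterms of $P$. Their collapses are therefore admissible, by the induction hypothesis and Lemma 9. This proves the claim.

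*Extracting a derivation.* Take a run witnessing the threshold, and mark steps of nonzero weight whose weights sum to exactly $v$. The claim gives an unfolding of $Z$.

We turn it into a derivation by structural induction. A linear subterm that unfolds $t$ yields a judgment about $t$, whose type is the collapse of the linear type. Its weight is the total weight of the marks in the subterm. Its flagged free variables supply $\Delta$, and its unflagged free variables are bound in $\Xi$.

The four clauses in the definition of unfolding give Var, Letter or End, App, and Call, respectively. In an application, we keep all flagged arguments and one unflagged argument for each member of $S$. An unflagged argument is not hot, so it has weight zero and empty $\Delta$, as App requires.

This derives the goal and gives property 1. Call nodes that are not descendants of one another come from disjoint closed subterms. For a non-light node, that subterm is hot or wide. Lemma 9 now gives property 2. ∎

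### 4.3 Counting Types

Among the sorts of order at most $j$ that occur in the grammar, let $T_j$ be the largest number of admissible types of one sort. Define $U_j$ in the same way for admissible types that are not wide. Each of these sorts has at most $n$ argument positions.

An admissible type of order at most 1 has at most one argument, so $T_1\le n(2n^2+1)$. In general, a type is determined by its final state and by a membership bit and a multiplicity for each position and each argument type. Hence

$$T_{j+1}\le n\,(2V+2)^{nT_j}.\tag{1}$$

Listing the wide arguments separately gives

$$T_{j+1}\le n\,(2V+2)^{nU_j}\,(2nT_j+1)^{2V}.\tag{2}$$

The definition of wide types also gives

$$U_2\le n\,2^{nT_1}(nT_1+1)^2,\qquad U_3\le n\,(2V+2)^{nU_2}\,(2nT_2+1).\tag{3}$$

*Proof of Theorem 6, parts 2 and 3.* A *fact* is a triple $(F,\tau,u)$, where $\tau$ is an admissible type of the nonterminal $F$ and $u\le v$. There are at most $nT_r(V+1)^D$ facts.

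*Time bounds.* We compute by fixed-point iteration the facts that are derivable using admissible types and weights at most $v$. By Lemmas 7 and 8, the instance is positive exactly when $(Z,q_0,v)$ is among them.

To test a fact against a rule, read $\Xi'$ and $\Delta'$ off its type. Then compute, bottom-up, all judgments for subterms of the rule's body with environment $\Xi';\Delta$, where $\Delta$ is a sub-multiset of $\Delta'$. There are at most $T_r$ such $\Delta$, because distinct choices give distinct admissible types of $F$. The premises of App are processed one at a time, keeping the set of possible partial sums. The total time is polynomial in $n$, $T_r$, and $(V+1)^D$.

By (1), $T_r\le\exp_{r-1}(\mathrm{poly}(n+\log V))$. This proves part 2.

Now suppose $V\le\exp_2(n)$. Write $\mathbf E_j$ for any quantity bounded by $\exp_j(\mathrm{poly}(n))$. Inequalities (1), (3), and (2) give in turn

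$$T_2\le\mathbf E_2,\qquad U_2\le\mathbf E_1,\qquad U_3\le\mathbf E_2,\qquad T_3\le\mathbf E_3,\qquad T_4\le\mathbf E_3.$$

For the last bound, both large factors in (2) have logarithm at most $\mathbf E_2$. Applying (1) from here on gives $T_r\le\mathbf E_{r-1}$ for all $r\ge4$. Since $(V+1)^D\le\mathbf E_2$, this proves the time bound in part 3.

*Space bounds.* Let $r\in\{2,3\}$. There are at most $\mathbf E_r$ facts, and at most $nU_r\le\mathbf E_{r-1}$ of them can label a light node. A judgment takes $\mathbf E_{r-1}$ bits. An App node has at most $1+nT_{r-1}+V\le\mathbf E_2$ premises. A rule body has depth at most $n$, so its derivation has size at most $\mathbf E_2$ when its Call nodes are regarded as leaves.

Take the derivation from Lemma 8. Whenever a Call node has a descendant with the same fact, replace the subderivation of the former by that of the latter. This preserves both properties of the lemma. At the end, no fact repeats along a branch.

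Consider the tree of Call nodes, which has degree at most $\mathbf E_2$. By property 2, the nodes that are non-light or have a non-light descendant lie on at most $3V$ branches. So there are at most $\mathbf E_r$ of them. Every other node is the root of a subtree containing only light nodes. Such a subtree has height at most $\mathbf E_{r-1}$, and hence size at most $\mathbf E_2^{\,\mathbf E_{r-1}}\le\mathbf E_r$. The whole derivation therefore has size at most $\mathbf E_r$.

Make the derivation binary by adding the premises of App one at a time, with intermediate judgments that record what remains of $S$ and $M$. A nondeterministic machine can guess and check this tree from the root, always treating the smaller subtree first, as in [Ruz80]. It then stores only logarithmically many judgments in the size of the tree. This takes space $\mathbf E_{r-1}$, and Savitch's theorem makes the procedure deterministic. ∎

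## 5 The Complexity of Thread Pools

### 5.1 Upper Bounds

Let $s$ be the input size. Without parameters we have $d\le s$, while $p$ and $\log C$ are at most exponential in $s$. So

$$\log\ell=(p+1)^d\log(C+1)$$

is at most exponential. The same holds in the explicit version. With parameters, $d$ is at most exponential and $\log\ell$ is at most doubly exponential.

Writing $\mathbf S_j$ for $\exp_j(\mathrm{poly}(s))$, Theorem 3 gives the following bounds.

| version | bits per vertex | $n$ | $\log V$ |
|---|---|---|---|
| explicit | $\mathbf S_1$ | $\mathbf S_0$ | $\mathbf S_1$ |
| Boolean | $\mathbf S_1$ | $\mathbf S_1$ | $\mathbf S_1$ |
| with parameters | $\mathbf S_2$ | $\mathbf S_1$ | $\mathbf S_2$ |

Apart from the queries, the graph can be searched either in space polynomial in the vertex size or in time exponential in it.

*Proof of Theorem 1, upper bounds.* For $r\le1$, each query is an NP query of exponential size, so the total space is exponential. For $r\ge2$, Theorem 6(2) answers each query in time $\mathbf S_r$. The search makes at most $\mathbf S_2$ queries, so the total time is $\mathbf S_r$. ∎

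*Proof of Theorem 2, upper bounds.* It suffices to consider $r\ge2$. In both versions we can enlarge $n$, within the bound in the table, so that $V\le\exp_2(n)$. Theorem 6(3) then applies.

In the explicit version, a query takes space $\mathbf S_{r-1}$ for $r\in\{2,3\}$ and time $\mathbf S_{r-1}$ for $r\ge4$. These bounds absorb the cost of the search, which is space $\mathbf S_1$ or time $\mathbf S_2$. With parameters, all these bounds rise by one exponential. ∎

### 5.2 Lower Bounds

The matching lower bounds follow from known results. The explicit version is a special case of the Boolean version, which is a special case of the version with parameters. The next proposition therefore completes the proofs of Theorems 1 and 2.

**Proposition 10.** *Let $N=1$ and $K=0$.*

1. *At order 0, the explicit version is EXPSPACE-hard, and the version with parameters is 2-EXPSPACE-hard.*
2. *Even without spawns, the Boolean version is $r$-EXPTIME-hard at order $r\ge1$, and the explicit version is $(r-1)$-EXPTIME-hard at order $r\ge2$.*

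*Proof.* For part 1 we use the encoding of Petri nets from [GM12]. A token is a pending task whose tag names its place. To consume a token, the running task writes a request into the global variables and stops, and only a task with the requested tag can resume. To fire a transition, the program records it in the global variables, consumes its input tokens, and spawns its output tokens. The program reaches $g_f$ by consuming a token from the target place. This reduces from Petri net coverability, which is EXPSPACE-hard.

With parameters, places can be named by bit strings. The same encoding then applies to nets whose places are the strings of a given length and whose transitions, each with at most two inputs and two outputs, are specified by transducers. Coverability for these nets is 2-EXPSPACE-hard [BMTZ20].

For part 2 we use a theorem of Engelfriet [Eng91]. For $r\ge1$ and $f(s)\ge\log s$, nondeterministic two-way automata with an order-$r$ pushdown store and a work tape of $O(f(s))$ cells accept exactly the languages in $\bigcup_c\mathrm{DTIME}(\exp_r(c\,f(s)))$.

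Fix such an automaton. The sequences of its transitions that are permitted by the store form a language accepted by an order-$r$ pushdown automaton. This language is generated by a fixed grammar of order $r$ [DG86]. Let one task resume and then execute such a sequence, keeping the control state, the head positions, and the work tape in Boolean variables. Polynomial $f$ gives the Boolean bound. Logarithmic $f$ needs only logarithmically many variables and gives the explicit bound. ∎

### 5.3 Further Consequences

Theorem 3 also applies outside the hierarchy of orders, and it refines the picture at order 1.

**Corollary 11.**

1. *If the threshold problem for a class of languages is in PSPACE, then the Boolean version for tasks from that class is in EXPSPACE.*
2. *At order 1, with a fixed number of task names and with $N$ and $K$ in unary, the Boolean version is EXPTIME-complete.*

*Proof.* In part 1, both vertices and queries have exponential size.

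In part 2, $p$ and $\log\ell$ are polynomial, so the graph has exponential size. To answer a query, equip its automaton with $d(K+1)$ counters capped at $\ell$. The resulting automaton has exponential size. Emptiness of its intersection with a context-free language is decidable in time polynomial in that size. Hardness is Proposition 10(2). ∎

Part 1 covers, for example, pushdown tasks with private integer counters that are tested only on acceptance. These tests add linear constraints to the formula used for Theorem 6(1).

## 6 Discussion

We have determined the complexity of context-bounded safety for Boolean thread pools at every order. The cost splits into an exponential-space search that does not depend on the tasks, and a counting problem about one task. At orders 0 and 1 the search dominates. From order 2 on, the complexity is that of a sequential program.

Our results fall short of a full classification in one place. At order 3, the explicit version lies between 2-EXPTIME and 2-EXPSPACE, and the version with parameters lies between 3-EXPTIME and 3-EXPSPACE. The derivations in Section 4.3 have few non-light branches, but we have no bound on the length of those branches good enough to close these gaps.

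Lemma 5 depends on the pool being finite, since it treats the promised spawns of all running tasks as one vector of bounded length. It therefore gives no bound for higher-order programs without thread pooling. We also leave open whether termination has the same complexity as safety at higher orders.
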